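\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Absence of an Active Phase and Arrested Ordering in a Spatially Constrained Coevolving Nonlinear Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the coevolving nonlinear voter model on a random geometric graph, in which rewiring is local and a failed rewiring deletes the link.
Simulations of this model show a consensus-like regime and a long-lived active regime.
We prove that neither is a thermodynamic phase, for any rewiring probability $0<p<1$, any nonlinearity $q>0$, and any initial mean degree.
The number of updates per node obeys a tail bound independent of the system size $N$, and the absorption time is at most polynomial in $N$.
In the infinite system every node freezes, and the magnetization of large regions stays small at all times.
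For $q<1$, we also prove that rare dense regions make the mean degree relax more slowly than any stretched exponential and make the absorption time exceed every power of $\ln N$.
No closure approximation or fitted parameter is used.
\end{abstract}

\maketitle

\section{Introduction}
A disagreement between two people can end with a change of mind or with a change of contacts.
Adaptive voter models describe the competition between these outcomes~\cite{holme,vazquez,durrett}.
In the coevolving nonlinear voter model (CNVM), a node responds at a rate given by the $q$th power of its local disagreement.
Approximate theory and simulations give consensus, fragmented, and active phases, the last with a lifetime exponential in the system size~\cite{min}.
An active phase has recently been reported even at strong rewiring in a linear model with unbreakable links~\cite{jang}.

Kim, Bae, Hur, and Jeong~\cite{kim} placed the CNVM on a random geometric graph (RGG) and restricted rewiring to the interaction radius, so that a link is lost when no target is available.
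They classified their simulations into five regimes.
From tests at representative parameter values, they interpreted the consensus-like regime (P4) as a finite-size effect and the active regime (P5) as a finite-time effect.
They also fitted the mean degree with stretched exponentials and found little size dependence in the absorption time within P5.

However, such tests cannot determine the asymptotic behavior, and the rigorous results known to us do not cover this model.
Those for link-conserving dynamics concern linear voters on graphs of diverging degree~\cite{basu,basak}.
Those for $q\ne1$ concern static lattices~\cite{agarwal,cox}.
The closest treats a linear model in which each update deletes a link with a fixed probability~\cite{gil,eichhorn}, so that the initial number of links directly bounds the expected number of updates.
In the spatial CNVM a link can be rewired many times, and each deletion creates a potential target for later rewiring.
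Link loss might therefore stop while activity continues.

Here we show that this cannot happen.
Activity multiplies only at nodes of degree at least three, and at every such node with an active link a short sequence of local moves forces a deletion.
This excludes an active phase for all $0<p<1$ and $q>0$, and it implies that the infinite system freezes without ordering.
Deducing freezing from a finite budget follows an idea used for zero-temperature Ising dynamics~\cite{nanda}.
We further show that, for $q<1$, neither the stretched exponential relaxation nor the size-independent absorption time holds asymptotically.

Section~\ref{sec2} defines the model and its observables.
Section~\ref{sec3} treats the active and consensus regimes, and Sec.~\ref{sec4} treats late-time relaxation.
Section~\ref{sec5} summarizes the results and their limits.
The longer estimates are in the appendices.

\section{\label{sec2}Model}
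We use the model of Ref.~\cite{kim}, with an arbitrary initial mean degree.

\subsection{Initial network and host graph}
The $N$ nodes have independent uniform positions on the unit torus.
The \emph{host graph} joins each pair at periodic distance $d_{ij}<r$, and $k_0=N\pi r^2$ is fixed as $N$ grows.
Reference~\cite{kim} uses $k_0=8\pi$.
Initially, every host edge carries a link, and the states $s_i=\pm1$ are independent and unbiased.
The host graph never changes.

Let $D_i$ be the host degree of $i$, and let $\mathcal N_i$ consist of $i$ and its host neighbors.
We set
\begin{equation}
\hat D_i=\max\Big\{3,\ \max_{j\in\mathcal N_i}D_j\Big\}.
\end{equation}

The \emph{infinite system} has $r=1$ and nodes given by a Poisson process of intensity $k_0/\pi$ in the plane.
Its typical node, added at the origin, is denoted by $o$.
Appendix~\ref{app:local} constructs this system and shows that it is the limit $N\to\infty$.

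\subsection{CNVM dynamics on the host graph}
A link is active when its ends disagree.
Node $i$ has $k_i$ links, of which $a_i$ are active.
We write $\rho_i=a_i/k_i$, with $\rho_i=0$ if $k_i=0$.

Each node carries a Poisson clock of rate one.
This gives the same law for the sequence of configurations as random sequential updating, and one time unit is one Monte Carlo sweep on average.
When its clock rings, $i$ performs an \emph{update} with probability $\rho_i^q$.
With probability $1-p$, the update is the flip $s_i\to-s_i$.
With probability $p$, it is a rewiring: $i$ drops a uniformly chosen active link and links to a uniformly chosen member of
\begin{equation}
\mathcal C_i=\{j\in\mathcal N_i\setminus\{i\}: s_j=s_i,\ j\text{ not linked to }i\}.
\end{equation}
If $\mathcal C_i$ is empty, the rewiring \emph{fails} and the dropped link is lost.

These rules make sense on any finite host graph.
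We assume $0<p<1$ and $q>0$ throughout.
At $p=1$, the dynamics simply deletes the initially active links.

\subsection{Dynamical and structural observables}
Let $E(t)$ be the number of links, $k(t)=2E(t)/N$ the mean degree, and $\rho(t)$ the fraction of links that are active.
The magnetization is $m(t)=N^{-1}\sum_is_i(t)$, and $N_{\rm iso}(t)$ counts nodes without links.
The spatial enrichment $\Delta_{\rm sp}$ of Ref.~\cite{kim} is the fraction of host edges whose ends agree, minus its mean after a random shuffle of the states.
The absorption time $T_{\rm abs}$ is the first time with no active link.

Over the whole evolution, node $i$ performs $U_i$ updates, of which $F_i$ are failed rewirings.
Its total active time is
\begin{equation}
\tau_i=\int_0^\infty \mathbf 1\{a_i(t)>0\}\,dt .
\end{equation}
Since the number of links never increases,
\begin{equation}
\sum_iF_i\le E(0).
\label{eq:budget}
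\end{equation}
Angle brackets denote expectations.
The positive constants $c$ and $C$ depend only on $(p,q,k_0)$ and may change between lines.

\section{\label{sec3}Rigorous Results}
We first relate failed rewiring to the creation of active links.
We then bound the total activity and apply the bound to the consensus regime.
For $D\ge3$, define
\begin{equation}
\delta(D)=\left[\frac{p(1-p)}{2D^{q+2}}\right]^{4D},\qquad
Q(D)=\frac{12D^2}{\delta(D)} .
\label{eq:Q}
\end{equation}

\subsection{Local activity and failed rewiring}
A node with three links can keep two of them fixed and use the third to exhaust its own candidates.

\begin{lemma}\label{lem:fail}
Start from any configuration with $k_i\ge3$ and $a_i\ge1$.
With probability at least $\delta(\hat D_i)$, one of the next $4\hat D_i$ updates performed by nodes of $\mathcal N_i$ is a failed rewiring by $i$.
\end{lemma}

\emph{Proof.}
Nodes outside $\mathcal N_i$ cannot change a state in $\mathcal N_i$ or a link at $i$.
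It therefore suffices to prescribe the successive updates within $\mathcal N_i$.

If all links of $i$ are active, first let one linked neighbor flip.
Now $i$ has linked neighbors of both states.
Choose one of each as anchors.
The anchors and their links to $i$ will not change, so $i$ always has an active link and can flip.
Let $j$ be a third linked neighbor, and put $\sigma=s_j$.
Repeat the following cycle.
\begin{enumerate}
\item If $s_i=\sigma$, node $i$ flips. The link $(i,j)$ is now active.
\item Node $i$ rewires $(i,j)$. If this fails, stop. Otherwise, the new neighbor $j'$ has state $-\sigma$.
\item Node $i$ flips to $\sigma$, which activates $(i,j')$.
\item Node $j'$ flips to $\sigma$ and takes the role of $j$.
\end{enumerate}
Consider the host neighbors of $i$ that are not linked to $i$ and have state $-\sigma$.
There are at most $D_i-3$ of them, and each completed cycle lowers their number by one.
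When none remains, step 2 fails.
The sequence thus uses at most $1+4(D_i-3)+2\le4\hat D_i$ updates.

A node of $\mathcal N_i$ with an active link updates at rate at least $\hat D_i^{-q}$.
Each prescribed update therefore has rate at least $p(1-p)\hat D_i^{-q-1}$, whatever happens outside $\mathcal N_i$.
The total update rate in $\mathcal N_i$ is at most $2\hat D_i$.
Hence each prescribed update comes next with conditional probability at least $p(1-p)/(2\hat D_i^{q+2})$.
Multiplying these probabilities proves the lemma. $\square$

Call a flip of $i$ \emph{branching} if $k_i\ge3$ and $i$ has an active link afterward.
Let $B_i$ count these flips.
By the strong Markov property, Lemma~\ref{lem:fail} applies after each of them.
Branching flips of $i$ are themselves updates in $\mathcal N_i$, so one failure is counted for at most $4\hat D_i$ of them.
On a fixed host graph, this gives
\begin{equation}
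\delta(\hat D_i)\av{B_i}\le4\hat D_i\av{F_i}.
\label{eq:charge}
\end{equation}

\subsection{Absence of an active phase}

\begin{theorem}\label{thm:active}
(a) On any finite host graph with degrees at most $D$, where $D\ge3$, and for any initial states and links,
\begin{equation}
\sum_i\av{U_i}\le\frac{2Q(D)}{p^2}E(0),\quad
\av{T_{\rm abs}}\le\frac{2D^qQ(D)}{p^2}E(0).
\end{equation}
(b) On the RGG, for all $x>0$ and uniformly in $N$,
\begin{equation}
\Pr(U_i+\tau_i>x)\le Cx^{-\beta},\qquad \beta=\frac1{4q+10}.
\label{eq:tail}
\end{equation}
Moreover, $\Pr(T_{\rm abs}\le N^{4q+10})\to1$ as $N\to\infty$.
\end{theorem}

\emph{Proof.}
Fix the host graph, and let $\operatorname{dist}$ be its graph distance.
Because RGG degrees are unbounded, we use weights that are small near dense regions.
Put $\lambda=1+p$ and
\begin{equation}
W_i=\max_jQ(\hat D_j)\lambda^{-\operatorname{dist}(i,j)},\qquad w_i=1/W_i .
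\label{eq:W}
\end{equation}
Then $w_i\le1/Q(\hat D_i)$, and $\lambda^{-1}\le w_j/w_i\le\lambda$ for host neighbors.
Consider the weighted number of active links,
\begin{equation}
\Psi=\sum_iw_ia_i=\sum_{\text{active }\{i,j\}}(w_i+w_j).
\end{equation}
An update of $i$ changes $\Psi$ in one of three ways.
\begin{enumerate}
\item A rewiring removes one active link and creates none. It lowers $\Psi$ by at least $(1+\lambda^{-1})w_i$.
\item A nonbranching flip either leaves $i$ without active links or has $k_i=2$ and $a_i=1$. In the latter case, it exchanges one active link for another. It raises $\Psi$ by at most $(\lambda-\lambda^{-1})w_i$.
\item A branching flip raises $\Psi$ by at most $3\hat D_iw_i$.
\end{enumerate}
Each update is a rewiring with probability $p$, independently of the past, and
\begin{equation}
(1-p)(\lambda-\lambda^{-1})-p(1+\lambda^{-1})=-p^2(1+\lambda^{-1}).
\end{equation}
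Writing $U_i(t)$ for the number of updates up to time $t$, we obtain
\begin{equation}
0\le\av{\Psi(t)}\le\av{\Psi(0)}
+\sum_iw_i\big[3\hat D_i\av{B_i}-p^2\av{U_i(t)}\big].
\end{equation}
We have $\Psi(0)\le E(0)$ because $w_i\le1/2$.
Equations~\eqref{eq:Q} and \eqref{eq:charge} give $3\hat D_iw_i\av{B_i}\le\av{F_i}$.
Using Eq.~\eqref{eq:budget} and letting $t\to\infty$ yields
\begin{equation}
\sum_i\frac{\av{U_i}}{W_i}\le\frac{2E(0)}{p^2}.
\label{eq:master}
\end{equation}
A node with an active link updates at rate at least $\hat D_i^{-q}$, and some node has an active link until absorption.
Therefore,
\begin{equation}
\av{\tau_i}\le\hat D_i^{\,q}\av{U_i},\qquad T_{\rm abs}\le\sum_i\tau_i .
\label{eq:time}
\end{equation}
Part (a) follows from $W_i\le Q(D)$.
Part (b) follows by averaging over the node positions, which is done in Appendix~\ref{app:rgg}. $\square$

Integrating Eq.~\eqref{eq:tail} bounds the time-averaged fraction of nodes with an active link,
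\begin{equation}
\frac1T\int_0^T\Pr[a_i(t)>0]\,dt\le\frac{\av{\min(\tau_i,T)}}{T}\le CT^{-\beta}.
\end{equation}
The bound is independent of $N$, so an active phase is excluded in either order of the limits $N\to\infty$ and $T\to\infty$.
The whole of P5 is thus transient, and the exponential lifetime of the link-conserving CNVM is replaced by one that is at most polynomial.

Part (a) uses no geometry.
A fixed, bounded set of accessible partners, together with deletion on failure, is enough to remove the active phase.

\subsection{Freezing and the consensus regime}
Vanishing activity does not by itself prevent ordering.
In the ordinary voter model on the square lattice, the density of active links tends to zero, but any fixed region is in consensus with probability tending to one~\cite{holley}.
To test for such coarsening in the infinite system, we define the block magnetization
\begin{equation}
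m_L(t)=\frac{\pi}{k_0L^2}\sum_{i\text{ in }[0,L]^2}s_i(t).
\end{equation}

\begin{theorem}\label{thm:freeze}
(a) In the infinite system, almost surely every node performs finitely many updates.
The configuration converges locally to a frozen state without active links.

(b) The block magnetization vanishes uniformly in time,
\begin{equation}
\lim_{L\to\infty}\ \sup_{0\le t\le\infty}\av{|m_L(t)|}=0 .
\label{eq:block}
\end{equation}

(c) Observe the finite system at times $t_N\to\infty$ with $t_N/\sqrt N\to0$.
Then $m(t_N)\to0$ and $\rho(t_N)\to0$ in probability.
The observables $k$, $N_{\rm iso}/N$, and $\Delta_{\rm sp}$ converge in probability to constants that depend only on $(p,q,k_0)$.
\end{theorem}

The proof, given in Appendix~\ref{app:local}, combines Eq.~\eqref{eq:tail} with the finite speed at which influence spreads.
Most nodes have their final state after a fixed time, and within that time distant regions are nearly independent.

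Equation~\eqref{eq:block} shows that ordering stops at a finite length scale, including throughout P4.
Each component of the frozen network holds a single opinion.
Hence, with probability tending to one, no component contains more than a fraction $1/2+o(1)$ of the nodes in a large square.
Part (c) shows that the mean degree, isolated node density, and spatial enrichment have deterministic limits, independent of the observation time within the stated range.

\section{\label{sec4}Mean degree dynamics and absorption}
We now ask how quickly the frozen state is approached.
Let $K(t)=\av{k_o(t)}$ be the mean degree of the infinite system, and let $K_\infty$ be its limit.

\begin{theorem}\label{thm:slow}
Let $q<1$. For all sufficiently large $t$,
\begin{equation}
K(t)-K_\infty\ge e^{-C(\ln t)^2},\qquad
\av{a_o(t)}\ge e^{-C(\ln t)^2}.
\label{eq:slow}
\end{equation}
In the finite system, as $N\to\infty$,
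\begin{equation}
\Pr\big(T_{\rm abs}\ge e^{c\sqrt{\ln N}}\big)\to1 .
\label{eq:Tlower}
\end{equation}
\end{theorem}

The proof uses the rare-region mechanism of Griffiths~\cite{griffiths,noest}.
The model-specific step is to show that a dense region can stay active for an exponentially long time without losing links.

\subsection{Metastable activity in dense regions}

\begin{lemma}\label{lem:clique}
Let $q<1$, and let $n$ be a sufficiently large multiple of four.
On a complete host graph of $n$ nodes, start with all links present and independent unbiased states.
With probability at least $e^{-Cn^2}$, a failed rewiring occurs after time $e^{cn}$.
\end{lemma}

Appendix~\ref{app:clique} proves this lemma.
With probability at least $e^{-Cn^2}$, the clique reaches a configuration in which each node lacks a small fraction of its links, equally divided between the two states.
For $q<1$, flips restore the balance of the states, while rewiring restores the equality of the degrees.
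As long as both balances hold, every node has candidates and no rewiring fails.

\subsection{Rare regions and the absorption time}

\emph{Proof of Theorem~\ref{thm:slow}.}
Divide the plane into square cells of side $3r$.
Suppose a cell has exactly $n$ nodes, all in its central square of side $r/2$.
These nodes form a clique with no host edge to any other node.
With $u=k_0/\pi$, the probability of this arrangement is
\begin{equation}
e^{-9u}\frac{(u/4)^n}{n!}\ge e^{-Cn\ln n}.
\end{equation}
Call the cell \emph{slow} if, in addition, a rewiring in it fails after time $e^{cn}$.
By Lemma~\ref{lem:clique}, cells are slow independently, each with probability at least $e^{-Cn^2}$.
A slow cell contains an active link at all times up to $e^{cn}$, since absorption of an isolated component is permanent.

In the finite system, each failure lowers $k$ by $2/N$, and no other update changes it.
Taking $N\to\infty$ at fixed time (Appendix~\ref{app:local}) gives $K(t)=k_0-2\av{F_o(t)}$, where $F_o(t)$ counts failures up to time $t$.
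Thus $K(t)-K_\infty$ is twice the mean number of failures per node after time $t$.
A cell contains $9u$ nodes on average.
For $t\le e^{cn}$, both quantities in Eq.~\eqref{eq:slow} are therefore at least $e^{-Cn^2}/(9u)$.
The smallest admissible $n\ge c^{-1}\ln t$ gives Eq.~\eqref{eq:slow}.

The unit torus contains at least $cN$ disjoint cells.
Take the largest admissible $n$ with $Cn^2\le\frac12\ln N$.
If the number of nodes is Poisson with mean $N$, the probability that no cell is slow is at most $e^{-c\sqrt N}$.
Conditioning on exactly $N$ nodes multiplies this bound by $O(\sqrt N)$.
Since $n$ is of order $\sqrt{\ln N}$, Eq.~\eqref{eq:Tlower} follows. $\square$

By Eq.~\eqref{eq:slow}, no finite sum of stretched exponentials describes the asymptotic relaxation for $q<1$.
Equation~\eqref{eq:Tlower} rules out a bounded or polylogarithmic absorption time.
Slow cells are extremely rare at $k_0=8\pi$, so these statements are compatible with the fits of Ref.~\cite{kim} over the simulated sizes and times.

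\section{\label{sec5}Conclusion}
We showed that the spatially constrained CNVM has neither an active phase nor a consensus phase in the thermodynamic limit, for any $0<p<1$, $q>0$, and $k_0>0$.
Every flip that can multiply active links carries a positive expected cost in deleted links, and the supply of links is finite.
This turns the interpretations of P4 and P5 in Ref.~\cite{kim} into theorems and extends them to all these parameters.
For $q<1$, relaxation is nevertheless slower than any stretched exponential, and
\begin{equation}
e^{c\sqrt{\ln N}}\le T_{\rm abs}\le N^{4q+10}
\end{equation}
with probability tending to one.

Several questions remain open.
Our constants and exponents are not optimized, and they do not locate the crossovers between the frozen regimes.
Theorem~\ref{thm:active} covers a finite system up to absorption, but the magnetization result takes $N\to\infty$ first or requires $t=o(\sqrt N)$.
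We have not proved that $|m|\to0$ when each finite system is first run to absorption.
By Theorem~\ref{thm:freeze}(c), this would follow from $T_{\rm abs}/\sqrt N\to0$ in probability.

\appendix

\section{\label{app:rgg}Averaging over the random geometric graph}
We complete the proof of Theorem~\ref{thm:active}(b).
The quantity $\hat D_j$ is at most three plus the number of nodes within distance $2r$ of $j$.
Given the positions of $i$ and $j$, the number of remaining nodes in this disk is binomial with mean at most $4k_0$.
It is at least $d$ with probability at most $(4k_0)^d/d!=e^{-d\ln d+O(d)}$.
Equation~\eqref{eq:Q} gives
\begin{equation}
\ln Q(d)=(4q+8)\,d\ln d+O(d).
\label{eq:lnQ}
\end{equation}
For fixed $0<\alpha'<1/(4q+8)$, the conditional mean of $Q(\hat D_j)^{\alpha'}$ is therefore bounded uniformly in $N$ and in the two positions.
Bound the maximum in Eq.~\eqref{eq:W} by a sum, and use $\operatorname{dist}(i,j)\ge d_{ij}/r$.
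This yields
\begin{equation}
\av{W_i^{\alpha'}}\le C\left[1+Nr^2\int_{\mathbb R^2}\lambda^{-\alpha'|x|}d^2x\right]\le C .
\end{equation}
All moments of $\hat D_i$ are bounded uniformly in $N$.
Put $V_i=\hat D_i^{\,q}W_i$ and $\alpha=1/(4q+9)$.
H\"older's inequality with $\alpha'>\alpha$ gives $\av{V_i^\alpha}\le C$.

Next, average Eqs.~\eqref{eq:master} and \eqref{eq:time} over the positions.
The nodes are exchangeable and $\av{E(0)}\le Nk_0/2$, so $\av{(U_i+\tau_i)/V_i}\le2k_0/p^2$.
Separating the cases $V_i>y$ and $V_i\le y$, Markov's inequality gives
\begin{equation}
\Pr(U_i+\tau_i>x)\le Cy^{-\alpha}+\frac{2k_0\,y}{p^2x}.
\end{equation}
The choice $y=x^{1/(1+\alpha)}$ proves Eq.~\eqref{eq:tail}.

Finally, $\Pr(\max_iD_i\ge d)\le Nk_0^d/d!$.
For any $\eta>0$, all host degrees are thus below $(1+\eta)\ln N/\ln\ln N$ with probability tending to one.
On such a host graph, part (a) and Eq.~\eqref{eq:lnQ} give
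\begin{equation}
\av{T_{\rm abs}}\le N^{1+(4q+8)(1+\eta)+o(1)}.
\end{equation}
Taking $\eta<1/(4q+8)$ and applying Markov's inequality finishes the proof.

\section{\label{app:local}Thermodynamic limit and final state observables}
We prove Theorem~\ref{thm:freeze} using the graphical construction of Harris~\cite{harris}.
Each clock ring carries independent random numbers that decide all choices in the update.

\emph{Locality.}
The \emph{local state} of $i$ consists of the states in $\mathcal N_i$ and the links at $i$.
An update of $i$ reads only this local state, and only updates in $\mathcal N_i$ change it.
Its history up to time $t$ is therefore determined by following chains $i=v_0,v_1,v_2,\ldots$, where $v_{l+1}\in\mathcal N_{v_l}$ and $v_1,v_2,\ldots$ ring at decreasing times in $[0,t]$.

If a chain reaches host distance $n$, erasing its loops gives a self-avoiding chain with at least $n$ steps.
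The mean number of self-avoiding $n$-step host paths from $i$ is at most $k_0^n$.
The clocks on a given path ring in the required order with probability at most $t^n/n!$.
Hence, except with probability
\begin{equation}
(k_0t)^n/n!\le(ek_0t/n)^n,
\label{eq:cone}
\end{equation}
the local history of $i$ up to time $t$ agrees with that of the \emph{truncated} dynamics, run on the nodes within distance $(n+1)r$ of $i$.
This holds for both binomial and Poisson positions.
Letting $n\to\infty$ constructs the infinite system.

Suppose $t=o(\sqrt N)$.
Choose $n\to\infty$ with $n\ge2ek_0t$ and $n=o(\sqrt N)$.
Then Eq.~\eqref{eq:cone} tends to zero, and the disk of radius $(n+1)r$ has area $A=o(1)$.
The number of other nodes in it is $\operatorname{Bin}(N-1,A)$.
This law is within total variation distance $A$ of the Poisson law with the same mean~\cite{barbour}, and so within $2A$ of the Poisson law with mean $NA$.
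The local histories of $i$ and $o$ up to time $t$ can therefore be coupled to agree with probability $1-o(1)$.
At fixed $t$, the same argument with two disjoint disks shows that the local histories of two distinct nodes are asymptotically independent.

\emph{Part (a).}
By this coupling, Eq.~\eqref{eq:tail} holds for the updates and active time of $o$ up to any fixed time.
Letting that time grow shows that $U_o$ and $\tau_o$ are finite almost surely.
By the Campbell formula, the same holds for all nodes.
Each $\mathcal N_i$ is finite, so each local state is eventually constant.
The limit has no active link because every $\tau_i$ is finite.
In particular,
\begin{equation}
\chi(T)=\Pr(\text{an update occurs in }\mathcal N_o\text{ after }T)
\end{equation}
tends to zero as $T\to\infty$.

\emph{Part (b).}
For $T\le t\le\infty$, the Campbell formula gives $\av{|m_L(t)-m_L(T)|}\le2\chi(T)$.
For $t\le T$, replace each $s_i(t)$ by its truncated version.
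The mean absolute error in $m_L$ is at most $2(k_0T)^n/n!$.
Given the positions, the truncated states have mean zero by the symmetry $s\to-s$.
They are independent for nodes more than $2n+2$ apart, so their block average has second moment at most $Cn^2/L^2$.
Thus,
\begin{equation}
\sup_t\av{|m_L(t)|}\le2\chi(T)+\frac{2(k_0T)^n}{n!}+\frac{Cn}{L}.
\end{equation}
Let $L$, then $n$, and then $T$ tend to infinity.

\emph{Part (c).}
Let $g_i$ be one of $s_i$, $a_i$, $k_i$, $D_i$, $\mathbf 1\{k_i=0\}$, or the number of host neighbors that agree with $i$.
Each is a function of the local state with $|g_i|\le1+D_i$.
At fixed $T$, asymptotic independence and the bounded moments of $D_i$ give $N^{-1}\sum_ig_i(T)\to\av{g_o(T)}$ in mean square.
The coupling up to $t_N$ and the Cauchy--Schwarz inequality give
\begin{equation}
\limsup_{N\to\infty}\av{|g_i(t_N)-g_i(T)|}\le C\sqrt{\chi(T)}.
\end{equation}
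Letting $T\to\infty$, we find $N^{-1}\sum_ig_i(t_N)\to\av{g_o(\infty)}$ in probability.

Here $\av{s_o(\infty)}=0$ by symmetry, and $\av{a_o(\infty)}=0$ by part (a).
Also $\av{k_o(\infty)}>0$, because a host component of two agreeing nodes never changes.
Since $m\to0$, the shuffle baseline in $\Delta_{\rm sp}$ tends to $1/2$.
The remaining quantities are these averages or ratios of them with positive limiting denominators, which proves part (c).

\section{\label{app:clique}Details of the metastable clique}
We prove Lemma~\ref{lem:clique}.
The restoring effect of flips for $q<1$ is known from mean-field theory~\cite{min}.
We control several quantities up to a common stopping time, as Basu and Sly did for the linear model~\cite{basu}, and use a standard exponential drift argument~\cite{hajek}.

\emph{Balanced configurations.}
Fix a small $\epsilon>0$, depending on $q$, and then take $n$ large.
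Let $h$ be an even integer nearest to $\epsilon n$.
Let $\mathcal V_i$ be the set of other nodes not linked to $i$, and define
\begin{equation}
h_i=|\mathcal V_i|,\qquad Y_i=\sum_{j\in\mathcal V_i}s_j,\qquad M=\sum_js_j .
\end{equation}
Let $\mathcal G$ be the set of configurations with $\sum_ih_i=nh$ and, for all $i$,
\begin{equation}
|M|\le\epsilon^3n,\quad |Y_i|\le\epsilon^{7/2}n,\quad |h_i-h|\le\epsilon n/2 .
\label{eq:G}
\end{equation}
Below, the constants in $O(\cdot)$ do not depend on $\epsilon$ or $n$.

The mean state of the nodes linked to $j$ is $\mu_j=(M-s_j-Y_j)/k_j$, and $\rho_j=(1-s_j\mu_j)/2$.
In $\mathcal G$,
\begin{align}
|\mu_j|&\le\epsilon^3[1+O(\sqrt\epsilon)],\\
\rho_j^q&=2^{-q}[1-qs_j\mu_j+O(\epsilon^6)],\label{eq:rho}\\
|\mathcal C_j|&=\frac{h_j+s_jY_j}{2}=\frac{h_j}{2}[1+O(\epsilon^{5/2})].\label{eq:cand}
\end{align}
Thus every node has an active link and degree at least three, and no rewiring can fail.
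The process can leave $\mathcal G$ only by violating Eq.~\eqref{eq:G}.

\emph{Reaching $\mathcal G$.}
With probability at least $2^{-n}$, the initial states are equally divided.
Label the two classes $x_a$ and $y_a$, with $a$ taken modulo $n/2$.
Require the first $R=nh/2$ updates to remove the links $(x_a,y_{a+b})$, $0\le b<h$, in any order.
During this stage, all unlinked pairs disagree, so every rewiring fails.
Also $\rho_i\ge1/4$, so each remaining prescribed link is removed at rate at least $p/(4n)$.
The total update rate is at most $n$.
The stage therefore has probability at least
\begin{equation}
R!\left(\frac{p}{4n^2}\right)^R\ge\left(\frac{pR}{4en^2}\right)^R\ge e^{-Cn^2}.
\end{equation}

Next, require the nodes of odd index to flip once each in a fixed order.
Each state is held by at least $n/4>h$ nodes throughout, so every node has an active link.
Each of these $n/2$ flips comes next with probability at least $(1-p)/n^2$.
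Since $h$ and $n/2$ are even, the result has $M=0$, $Y_i=0$, and $h_i=h$ for all $i$.
Such a configuration is thus reached with probability at least $e^{-Cn^2}$.

\emph{Drift of the states.}
Let $\mathcal L$ be the generator and $\gamma=2^{1-q}(1-p)$.
In $\mathcal G$, Eq.~\eqref{eq:rho} gives
\begin{equation}
\mathcal Ls_j=-\gamma[s_j-q\mu_j+O(\epsilon^6)].
\label{eq:spin}
\end{equation}
If $M\ge(1+q)\epsilon^3n/2$, summing over $j$ yields
\begin{equation}
\mathcal LM\le-\gamma\epsilon^3n\left[\frac{1-q}{2}-O(\sqrt\epsilon)\right]\le-cn .
\end{equation}
The links at $i$ change at rate $O(1)$, by Eqs.~\eqref{eq:up} and \eqref{eq:down} below and because $i$ itself rewires at rate at most one.
Summing Eq.~\eqref{eq:spin} over $\mathcal V_i$ therefore gives
\begin{equation}
\mathcal LY_i=-\gamma[Y_i+O(\epsilon^4n)]+O(1).
\end{equation}
This is at most $-cn$ when $Y_i\ge\epsilon^{7/2}n/2$.
The same bounds hold for $-M$ and $-Y_i$.

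\emph{Drift of the degrees.}
Put $\kappa=2^{-q}p$.
A successful rewiring by $i$ leaves $h_i$ unchanged.
The value $h_i$ rises by one when a disagreeing linked neighbor $j$ drops $i$, which occurs at rate
\begin{equation}
\frac{p\rho_j^q}{a_j}=\frac{2\kappa}{n}\left[1+\frac{h_j}{n}+O(\epsilon^2)\right].
\end{equation}
There are $a_i=(n-h_i)/2+O(\epsilon^3n)$ such neighbors.
Since $\sum_js_jh_j=\sum_lY_l$,
\begin{equation}
\sum_{j:\,s_j\ne s_i}h_j=\frac12\Big(nh-s_i\sum_lY_l\Big)
=\frac{nh}{2}+O(\epsilon^{7/2}n^2).
\end{equation}
The nodes not linked to $i$ contribute $O(\epsilon^2n^2)$ to this sum.
The total rate at which $h_i$ rises is therefore
\begin{equation}
R_i^+=\kappa\left[1+\frac{h-h_i}{n}+O(\epsilon^2)\right].
\label{eq:up}
\end{equation}

The value $h_i$ falls by one when some $j\in\mathcal C_i$ chooses $i$ as its target.
By Eqs.~\eqref{eq:rho} and \eqref{eq:cand}, the total rate is
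\begin{equation}
R_i^-=\sum_{j\in\mathcal C_i}\frac{p\rho_j^q}{|\mathcal C_j|}
=\frac{\kappa[1+O(\epsilon^2)]}{|\mathcal C_i|}\sum_{j\in\mathcal C_i}\frac{h_i}{h_j}.
\label{eq:down}
\end{equation}
Both rates are $O(1)$ in $\mathcal G$.
If $h_i$ is within $\epsilon^3n$ of its upper limit in Eq.~\eqref{eq:G}, then $h_i/h_j\ge1-O(\epsilon^2)$ for all $j$.
Hence $\mathcal Lh_i=R_i^+-R_i^-\le-\kappa\epsilon/4$.
If $h_i$ is within $\epsilon^3n$ of its lower limit, then $h_i/h_j\le1+O(\epsilon^2)$, and $\mathcal Lh_i\ge\kappa\epsilon/4$.

\emph{Exit time.}
Let $X$ be any of the $4n+2$ functions $\pm M$, $\pm Y_i$, and $\pm(h_i-h)$, and let $b$ be its upper limit in Eq.~\eqref{eq:G}.
Each $X$ starts at zero and has jumps of size at most two.
Let $\Gamma_X\le n$ be its jump rate.
The drift estimates provide constants $\eta,\xi>0$, with $\xi n\le b$, such that
\begin{equation}
\mathcal LX\le-\eta\Gamma_X\quad\text{in }\mathcal G\text{ whenever }X\ge b-\xi n .
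\end{equation}
Set $\theta=\min(1/2,\eta/4)$ and $f=e^{\theta(X-b)}$.
For $X\ge b-\xi n$, the inequality $e^y\le1+y+y^2$, valid for $|y|\le1$, gives
\begin{equation}
\mathcal Lf\le f\,(\theta\mathcal LX+4\theta^2\Gamma_X)\le0 .
\end{equation}
For $X<b-\xi n$, we have $\mathcal Lf\le3ne^{-\theta\xi n}$.
At the exit from $\mathcal G$, one of the functions $f$ exceeds one.
Dynkin's formula and a union bound now give
\begin{equation}
\Pr(\text{exit within time }t)\le(4n+2)(1+3nt)e^{-\theta\xi n}.
\end{equation}
For large $n$, the process thus remains in $\mathcal G$ for a time $e^{\theta\xi n/2}$ with probability at least $1/2$.
By Lemma~\ref{lem:fail}, a failed rewiring then follows with probability at least $\delta(n-1)\ge e^{-Cn\ln n}$.
Multiplying by the probability of reaching $\mathcal G$ proves Lemma~\ref{lem:clique}.

\end{document}
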